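\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{No-Underbidding in Simultaneous 2nd Price Item Auctions:\\ Beyond XOS Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Shabtai showed that, under no overbidding and no underbidding, simultaneous 2nd price auctions with independent XOS valuations have a price of anarchy (PoA) of $2/3$. Beyond XOS, their Bayesian bound is $1/2$. We show that in their model the tight bound of $2/3$ holds for \emph{all} monotone valuations. Independence is necessary: with correlation the PoA is exactly $1/2$, already for submodular valuations. For $\alpha$-submodular valuations we improve their bound of $2\alpha/(2+\alpha)$ to a tight $(1+\alpha)/(2+\alpha)$.

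We then study the harder model in which a deviating bidder may not overbid either. For independent subadditive valuations we prove a PoA of at least $4/7$, and we show that it is below $3/5$ even with full information. The proof uses a new randomized bid that overbids on no set of items. Without any assumption on underbidding, this bid improves the $1/4$ bound of Feldman, Fu, Gravin and Lucier under strong no overbidding to $4/13$.
\end{abstract}

\section{Introduction}

In a simultaneous 2nd price auction (S2PA), bidders with values for sets of items take part in a separate second price auction for each item. The \emph{price of anarchy} (PoA) is the smallest fraction of the optimal welfare that an equilibrium can obtain.

\paragraph{PoA of S2PA: Background.}
Most welfare guarantees for S2PA assume \emph{no overbidding} (NOB). Under such assumptions, the PoA is $1/2$ for independent XOS valuations \cite{CKS16}. For pure equilibria the same bound holds for subadditive \cite{BR11} and even monotone \cite{FKL12} valuations. For independent subadditive valuations, Feldman, Fu, Gravin and Lucier \cite{FFGL13} proved a bound of $1/4$.

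Feldman and Shabtai \cite{FS} added \emph{no underbidding}: losing bids should cover marginal values, either item by item (iNUB) or in total (sNUB). They showed that sNUB alone gives $1/2$ for all monotone valuations and all priors. Together with NOB, it gives $2/3$ for independent XOS valuations. Their $2/3$ bound for subadditive valuations requires full information and a strong form of NOB.

\subsection{Which Deviations Are Allowed?}

There are two ways to impose NOB. The definitions in \cite{FS} allow every deviation, and NOB selects among the equilibria. In \cite{FFGL13}, NOB restricts the strategies, so it applies to deviations too. Call a bid \emph{safe} if it overbids on no set of items. A \emph{restricted equilibrium} is one that is only required to withstand safe deviations. The distinction matters once valuations are not XOS.

\begin{example}\label{ex:intro}
A subadditive bidder has value $2$ for the set of all $N$ items, and value $1$ for every other nonempty set. One uniformly random item has a small price $\eta$, and the others are free. Bidding high on everything yields utility $2-\eta$. A safe bid totals at most $2$, so it wins all the items with probability at most $2/(\eta N)$. Its utility is at most $1+o(1)$ as $N$ grows.
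\end{example}

\noindent\textbf{Main Question.} \emph{Under no overbidding and no underbidding, how far beyond XOS does the $2/3$ bound extend?}

\subsection{Our Contribution}

We say that an equilibrium is \emph{independent} if it is a coarse correlated equilibrium (CCE) under full information, or a mixed Bayes Nash equilibrium under a product prior. In the model of \cite{FS} we answer the question completely.

\medskip\noindent\textbf{Theorem [monotone valuations, NOB and sNUB]:}
For arbitrary monotone valuations, the PoA of independent equilibria is exactly $2/3$ (Theorem~\ref{thm:mon}). Under correlated priors the PoA is exactly $1/2$, even for submodular valuations (Theorem~\ref{thm:corr}).

\medskip\noindent\textbf{Theorem [$\alpha$-submodular valuations, NOB and iNUB]:}
For every $\alpha\in(0,1]$, the PoA of independent equilibria is exactly $\frac{1+\alpha}{2+\alpha}$ (Theorem~\ref{thm:alpha}).

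\medskip
These guarantees have short proofs, but the proofs use deviations that overbid. Our main technical result beats $1/2$ for subadditive valuations without such deviations.

\medskip\noindent\textbf{Theorem [subadditive valuations, safe deviations]:}
Under NOB and sNUB, the PoA of independent restricted equilibria is at least $4/7$. Under NOB alone it is at least $4/13$ (Theorem~\ref{thm:sa}). The first of these ratios is strictly below $3/5$, even with two bidders and full information (Theorem~\ref{thm:strict}).

\medskip
We do not determine the exact value in $[4/7,3/5)$. Table~\ref{tbl} summarizes the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\alpha$-submodular & subadditive & monotone & correlated priors\\
\hline
Feldman and Shabtai & $\ge\frac{2\alpha}{2+\alpha}$ & $\ge\frac12$ & $\ge\frac12$ & $\ge\frac12$\\
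\hline
Here, all deviations & $\frac{1+\alpha}{2+\alpha}$ & $\frac23$ & $\frac23$ & $\frac12$\\
Here, safe deviations & & in $[\frac47,\frac35)$ & $\frac12$ & $\frac12$\\
\hline
\end{tabular}
\caption{Bayesian PoA under NOB and sNUB (iNUB in the first column). The first three columns assume product priors. The last applies to every class from submodular to monotone.}
\label{tbl}
\end{table}

\paragraph{Relation to the earlier statements.}
Table 2 of \cite{FS} marks its $1/2$ entries under NOB and sNUB as tight, although the paper's example of ratio $1/2$ under sNUB overbids. With the definitions of that paper, our results confirm the entries for correlated priors and raise the others to $2/3$. Theorem 7.2 of \cite{FS}, the $2/3$ bound for subadditive CCE, is a special case of Theorem~\ref{thm:mon}. It does not carry over to restricted equilibria.

\paragraph{S1PA vs.\ S2PA.}
Simultaneous 1st price auctions with independent subadditive valuations have a PoA of exactly $1/2$ \cite{FFGL13,CKST16}. Under NOB and sNUB, S2PA are therefore strictly better for this class, whichever deviations are allowed.

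\subsection{Our Techniques}

As in \cite{FS}, we add a lower bound on revenue to a lower bound on utility. We reuse their revenue bounds and improve the utility bounds. The latter are charged to the winning bids, in the manner of weak smoothness \cite{ST13}. If all deviations are allowed, a bidder can buy any set at its expected price. For pure equilibria, this observation underlies the bound of Fu, Kleinberg and Lavi \cite{FKL12}.

For safe deviations we start from two ideas in \cite{FFGL13}. One is to bid an independent sample of the prices. The other, which builds on \cite{BR11}, is to discard sets on which the sample overbids. We replace the single sample by a path of rising bids, stopped at a uniformly random time. A set is discarded when the bids on it reach its value, much as in the analysis of greedy set cover \cite{C79}. The speed of the path is chosen so that discarding an item late costs no more than discarding it halfway. Two copies of the path, stopped at complementary times, win or discard every item.

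\section{Preliminaries}

\subsection{Auctions and Valuation Classes}

There are $n$ bidders and $m$ items. Valuations $v_i:2^{[m]}\to\mathbb R_+$ are monotone, with $v_i(\emptyset)=0$. Write $v(T\mid S)=v(S\cup T)-v(S)$, and $a(S)=\sum_{j\in S}a_j$ for a vector $a$. A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{$\alpha$-submodular} if $v(j\mid S)\ge\alpha\, v(j\mid T)$ whenever $S\subseteq T$ and $j\notin T$. The case $\alpha=1$ is submodularity.

Bidder $i$ submits $b_i\in\mathbb R_+^m$ and receives the set $S_i$ of items on which her bid is highest. Her utility is $u_i=v_i(S_i)-\sum_{j\in S_i}\max_{k\ne i}b_{kj}$. Our guarantees hold for any tie-breaking rule. The examples use a fixed priority order on the bidders.

In a CCE, the profile $\mathbf v$ is fixed and $\mathbf b$ has an arbitrary joint distribution. In a mixed Bayes Nash equilibrium, $\mathbf v$ is drawn from a prior, and each bidder randomizes privately given her own valuation. In both cases we require
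\begin{equation}\label{eq:eq}
\E[u_i(\mathbf b)\mid v_i]\ \ge\ \E[u_i(a,\mathbf b_{-i})\mid v_i]\qquad\text{for all } i,\ v_i \text{ and } a\in\mathbb R_+^m .
\end{equation}
A bid $a$ is \emph{safe} for $v_i$ if $a(S)\le v_i(S)$ for all $S$. This condition is also known as strong NOB. A \emph{restricted equilibrium} satisfies \eqref{eq:eq} for safe $a$. Every equilibrium is a restricted equilibrium. So is every equilibrium of a game whose strategy sets contain the safe bids.

In an independent equilibrium, restricted or not, $v_i$ is independent of $\mathbf b_{-i}$. We write $SW$, $REV$ and $OPT$ for the expected welfare, revenue and optimal welfare, and assume $OPT<\infty$.

\subsection{No Overbidding and No Underbidding}

\begin{definition}[\cite{FS}]
A profile satisfies \emph{NOB} if $b_i(S_i)\le v_i(S_i)$ for all $i$. It satisfies \emph{sNUB} if, for some optimal allocation $S^*$ and all $i$,
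\[ b_i(S_i^*\setminus S_i)\ge v_i(S_i^*\mid S_i).\]
It satisfies \emph{iNUB} if, for some optimal allocation $S^*$, we have $b_{ij}\ge v_i(j\mid S_i)$ for all $i$ and all $j\in S_i^*\setminus S_i$. A random profile satisfies a condition if it does so almost surely.
\end{definition}

\begin{lemma}[{\cite[Theorems 4.1 and 5.1]{FS}}]\label{lem:rev}
The inequality $REV\ge\gamma\,(OPT-SW)$ holds with $\gamma=1$ under sNUB. It holds with $\gamma=\alpha$ for $\alpha$-submodular valuations under iNUB.
\end{lemma}

\begin{proof}
The price of an item is at least every losing bid on it. The sets $S_i^*$ are disjoint, so the revenue is at least $\sum_i b_i(S_i^*\setminus S_i)$. Each term is at least $\gamma\,v_i(S_i^*\mid S_i)\ge\gamma(v_i(S_i^*)-v_i(S_i))$. Under sNUB this is the definition. Under iNUB it follows by adding the items of $S_i^*\setminus S_i$ one at a time.
\end{proof}

The zero bid is safe, so $SW\ge REV$ in every restricted equilibrium. Thus sNUB gives $SW\ge OPT/2$ for every prior, as shown in \cite{FS}.

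\section{Utility Guaranteed Valuations}

For a valuation $v$, a bid $a$ and a price vector $p$, let
\[ u(a,p)=v(\{j:a_j>p_j\})-\sum_{j:\,a_j\ge p_j}p_j .\]
If $p$ lists the highest competing bids, this is a lower bound on the bidder's utility under any tie-breaking rule.

\begin{definition}
A valuation $v$ is \emph{$(\lambda,\mu)$-utility guaranteed} with respect to a set $\mathcal A$ of bids if, for every set $T$ and every random $p\in\mathbb R_+^m$ with finite mean,
\[ \sup_{a\in\mathcal A}\E[u(a,p)]\ \ge\ \lambda\, v(T)-\mu\,\E[p(T)].\]
\end{definition}

\begin{theorem}\label{thm:comb}
Let $\lambda,\mu,\gamma\ge0$, and let all valuations be $(\lambda,\mu)$-utility guaranteed with respect to all bids (respectively, safe bids). Every independent equilibrium (respectively, restricted equilibrium) with NOB and $REV\ge\gamma(OPT-SW)$ satisfies
\[ SW\ \ge\ \frac{\lambda+\gamma}{1+\mu+\gamma}\,OPT .\]
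\end{theorem}

\begin{proof}
Let $c_j=\E[\max_k b_{kj}]$. By NOB, $c([m])\le SW$. The prices faced by bidder $i$ are independent of $v_i$, and their means are at most $c$. Hence \eqref{eq:eq} gives
\[ \E[u_i\mid v_i]\ge\lambda v_i(T)-\mu c(T)\qquad\text{for all } T.\]
As this holds for all $T$ at once, we may take $T=S_i^*(\mathbf v)$. Summing over $i$ and taking expectations gives $SW-REV\ge\lambda\, OPT-\mu\, SW$. Now add the bound on $REV$ and rearrange.
\end{proof}

\section{S2PA with Monotone Valuations}

\subsection{Independent Valuations}

\begin{lemma}\label{lem:high}
Every monotone valuation is $(1,1)$-utility guaranteed with respect to all bids.
\end{lemma}

\begin{proof}
Bid $K$ on each item of $T$ and $0$ elsewhere. Then $\E[u(a,p)]\ge v(T)\Pr[\max_jp_j<K]-\E[p(T)]$. Let $K\to\infty$.
\end{proof}

\begin{theorem}\label{thm:mon}
In an S2PA with monotone valuations, every independent equilibrium that satisfies NOB and sNUB has $SW\ge\frac23OPT$. This is tight.
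\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rev} and~\ref{lem:high}, Theorem~\ref{thm:comb} applies with $\lambda=\mu=\gamma=1$. Example 1.2 of \cite{FS} is a pure equilibrium with two unit-demand bidders that satisfies both conditions and has ratio $2/3$.
\end{proof}

\subsection{Correlated Valuations}

The next construction hides each bidder's optimal item among decoys shared by all bidders. This device comes from \cite{BR11}. Here the bidder must also bid her marginal value on the hidden item, so we need to deter her from raising that bid slightly.

\begin{theorem}\label{thm:corr}
There are correlated priors over submodular valuations with Bayes Nash equilibria that use only safe bids, satisfy iNUB and sNUB, and have $SW/OPT$ arbitrarily close to $1/2$.
\end{theorem}

\begin{proof}
Fix $\epsilon\in(0,\frac12)$, an integer $K\ge4/\epsilon^2$, and $n\ge2$. Label $n+K-1$ items uniformly at random as $y_1,\dots,y_n$ and a set $D$ of $K-1$ decoys. For $i\in[n]$, with indices modulo $n$, let $C_i=D\cup\{y_{i+1}\}$ and
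\[ v_i(S)=(1+\epsilon)\cdot\one[S\cap(C_i\cup\{y_i\})\ne\emptyset]+|S\cap C_i| .\]
Independently of the labels, the state is \emph{rare} with probability $\epsilon/2$, and \emph{normal} otherwise. An extra additive bidder values only the decoys. Each is worth $1+\epsilon/2$ to her in the rare state and $5$ in the normal state. She bids truthfully, which is a best response.

Bidder $i$ bids $1+\epsilon$ on $y_i$ and $1$ on each item of $C_i$. She wins only $y_i$, pays $1$, and has utility $\epsilon$. All bids are safe. Every losing bid equals the marginal value, so iNUB holds, and sNUB follows by submodularity.

Given $v_i$, the item $y_{i+1}$ is uniform in $C_i$ and independent of the state. Consider a deviation by $i$. If it wins $y_i$, its utility is at most $\epsilon$, since each item of $C_i$ then adds value $1$ and costs more than $1$. Otherwise, let $k$ be the number of items of $C_i$ on which it bids at least $1+\epsilon$.
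\begin{itemize}
\item In the rare state it wins at least $k-1$ decoys. Its utility is at most $1+\epsilon-(k-1)\epsilon/2\le2-k\epsilon/2$.
\item In the normal state, suppose first that some bid in $C_i$ is high enough to win a decoy. That item is a decoy with probability at least $1/2$, so the expected utility is at most $1+\epsilon-4/2<0$. If there is no such bid, the only item of $C_i$ that can be won is $y_{i+1}$. It is won with probability at most $k/K$ and yields utility $1$.
\end{itemize}
The expected utility is thus at most $k/K+\frac\epsilon2(2-k\epsilon/2)\le\epsilon$, and we have an equilibrium. Finally, $SW\le n(1+\epsilon)+5K$ and $OPT\ge n(2+\epsilon)$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{S2PA with $\alpha$-Submodular Valuations}

All remaining examples have two symmetric bidders and two equal blocks of items. Each bidder receives her \emph{own} block in the optimal allocation, but wins the \emph{other} block in equilibrium.

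\begin{theorem}\label{thm:alpha}
In an S2PA with $\alpha$-submodular valuations, every independent equilibrium that satisfies NOB and iNUB has $SW\ge\frac{1+\alpha}{2+\alpha}OPT$. The constant is tight, even for pure equilibria with two bidders.
\end{theorem}

\begin{proof}
The bound is Theorem~\ref{thm:comb} with $\lambda=\mu=1$ and $\gamma=\alpha$.

For tightness take blocks of size $N$. Let $\phi_0=0$ and $\phi_k=\frac{k-1+\alpha}{N-1+\alpha}$ for $1\le k\le N$. Set $\theta=N\phi_1$ and $\rho=\frac{1+\theta}{2+\theta}$. A set with $k$ own items and a fraction $y$ of the other block has value
\[ 1-(1-\phi_k)(1-\rho y).\]
The marginal values are $(\phi_{k+1}-\phi_k)(1-\rho y)$ and $(1-\phi_k)\rho/N$. The increments of $\phi$ are within a factor $\alpha$ of each other, so the valuation is $\alpha$-submodular.

Each bidder bids $(1-\rho)\phi_1$ on each own item and $\rho/N$ on each other item. She wins the other block, and NOB and iNUB hold with equality. Her utility is $\rho-\theta(1-\rho)=1-\rho$.

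Since $\phi_k\le x:=k/N$, a deviation yields at most
\[ 1-(1-x)(1-\rho y)-\rho x-\theta(1-\rho)y .\]
This expression is affine in each of $x,y$, and is at most $1-\rho$ at the four corners of $[0,1]^2$. So the profile is an equilibrium. Its ratio is $\rho$, and $\theta\to\alpha$ as $N\to\infty$.
\end{proof}

\section{S2PA with Subadditive Valuations and Safe Deviations}\label{sec:sa}

\begin{theorem}\label{thm:safe}
Every subadditive valuation is $(\frac12,\frac58)$-utility guaranteed with respect to safe bids.
\end{theorem}

The corresponding lemma of \cite{FFGL13} gives the parameters $(\frac12,1)$. Applying Theorem~\ref{thm:comb} with $\gamma=1$ and with $\gamma=0$, we obtain the following.

\begin{theorem}\label{thm:sa}
In an S2PA with subadditive valuations, every independent restricted equilibrium that satisfies NOB has $SW\ge\frac4{13}OPT$. If it also satisfies sNUB, then $SW\ge\frac47OPT$.
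\end{theorem}

\subsection{A Path of Bids for One Item}

Let $p\ge0$ be the random price of one item, with $\E[p]<\infty$ and $\Pr[p=0]\ge\epsilon>0$. Define
\[ e(z)=\E\big[p\,\one[p\le z]\big],\qquad G(z)=\exp\left(\int_1^z\frac{dy}{y-e(y)}\right),\qquad G(0)=0 .\]
Here $e(z)$ bounds the expected payment of the bid $z$. Since $\epsilon y\le y-e(y)\le y$, the function $G$ is an increasing bijection of $[0,\infty)$. Both $G$ and $G^{-1}$ are locally Lipschitz on $(0,\infty)$.

For a \emph{sample} $z>0$ and a time $t\in[0,1)$, define the bid
\[ \beta(t,z)=G^{-1}\big(r(t)G(z)\big),\qquad
r(t)=\begin{cases}2t,&t\le\frac12,\\[2pt] \frac1{2(1-t)},&t\ge\frac12.\end{cases}\]
As $t$ grows, the bid increases strictly and continuously from $0$ to $\infty$. It equals $z$ at $t=\frac12$. For $t\in(0,1)$ we have $r(t)r(1-t)=1$, and so $G(\beta(t,z))\,G(\beta(1-t,z'))=G(z)G(z')$. Hence, for all $z,z'>0$,
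\begin{equation}\label{eq:cover}
\beta(t,z)\ge z'\qquad\text{or}\qquad\beta(1-t,z')\ge z .
\end{equation}
Finally, let
\[ J(z)=\E\left[p\left(1-\frac{G(p)}{G(z)}\right)^{+}\right],\qquad J(0)=0 .\]
The function $J$ is continuous, and $0\le J(z)\le\min\{z,\E[p]\}$. The next two lemmas bound the cost of an item that is discarded at time $\tau$.

\begin{lemma}\label{lem:path}
For all $z>0$ and $\tau\in[0,1)$,
\[ C(\tau):=(1-\tau)\beta(\tau,z)+\int_0^\tau e(\beta(t,z))\,dt\ \le\ \frac{z+J(z)}2 .\]
\end{lemma}

\begin{proof}
The logarithmic derivative of $r$ is $1/\min\{t,1-t\}$. Thus, almost everywhere, $\partial_t\beta=(\beta-e(\beta))/\min\{t,1-t\}$ and
\[ C'(\tau)=\big(\beta-e(\beta)\big)\left(\frac{1-\tau}{\min\{\tau,1-\tau\}}-1\right).\]
This is nonnegative for $\tau<\frac12$ and zero for $\tau>\frac12$. Since $C$ is continuous, and locally Lipschitz on $(0,1)$, we get $C(\tau)\le C(\frac12)$.

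For $t\le\frac12$, the event $p\le\beta(t,z)$ is the event $2t\ge G(p)/G(z)$. By Fubini's theorem, $\int_0^{1/2}e(\beta(t,z))\,dt=J(z)/2$. Therefore $C(\frac12)=(z+J(z))/2$.
\end{proof}

\begin{lemma}\label{lem:quarter}
$\E[J(p)]\le\frac14\E[p]$.
\end{lemma}

\begin{proof}
Let $x:(0,1)\to\mathbb R_+$ be the nondecreasing quantile function of $p$, and let $A(u)=\int_0^ux(s)\,ds$. Fix $u$ with $z=x(u)>0$. Write $A=A(u)$ and $w=z-A>0$.

For $y<z$ we have $e(y)\le A$. So the definition of $G$ gives
\[ \frac{G(y)}{G(z)}\ge\frac{y-A}{z-A}\qquad\text{for } A<y\le z,\]
and the same inequality is trivial for $y\le A$. View $Y=x\cdot\one_{(0,u)}$ as a random variable on $(0,1)$ with the uniform measure. Then
\[ J(z)\le\frac1w\int_0^ux(s)\big(z-x(s)\big)\,ds=A-\frac{\Var Y}{w}.\]

We bound the last term by an expression linear in $x$. Let $g(s)=1+\frac32s^2$ and $g_u=g\cdot\one_{(0,u)}$. The mean and variance of $g_u$ are
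\[ \Gamma(u)=u+\tfrac12u^3,\qquad \Sigma(u)=u-u^2+u^3-u^4+\tfrac9{20}u^5-\tfrac14u^6 .\]
From $\Var(Y-wg_u)\ge0$ we get $\Var(Y)/w\ge2\Cov(Y,g_u)-w\Sigma(u)$. Hence
\[ J(x(u))\le x(u)\Sigma(u)+A(u)\big(1+2\Gamma(u)-\Sigma(u)\big)-2\int_0^ux(s)g(s)\,ds .\]
If $x(u)=0$, both sides vanish. Integrating over $u$ gives $\E[J(p)]\le\int_0^1x(s)k(s)\,ds$, where
\begin{align*}
k(s)&=\Sigma(s)+\int_s^1\big(1+2\Gamma(u)-\Sigma(u)\big)\,du-2(1-s)g(s)\\
&=-\tfrac1{168}+2s-\tfrac92s^2+\tfrac{11}3s^3-s^4+\tfrac14s^5-\tfrac7{40}s^6-\tfrac1{28}s^7 .
\end{align*}

Since $x$ is nonnegative and nondecreasing, it is a nonnegative mixture of indicators of intervals $(\theta,1)$. It therefore suffices to show that $\int_\theta^1(\frac14-k)\ge0$ for all $\theta\in[0,1]$. We have
\begin{align*}
3360\int_\theta^1\big(\tfrac14-k\big)
&=91-860\theta+3360\theta^2-5040\theta^3+3080\theta^4-672\theta^5+140\theta^6-84\theta^7-15\theta^8\\
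&=(1-\theta)^2\big(91-678\theta+1913\theta^2-536\theta^3\big)\\
&\qquad+(1-\theta)\theta^4\big(95-41\theta+99\theta^2+15\theta^3\big).
\end{align*}
The second cubic is positive on $[0,1]$. The first is at least $91-678\theta+1377\theta^2$, which is positive because $678^2=459684<501228=4\cdot91\cdot1377$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:safe}}

Fix $v$, $T$ and $p$, and let $U$ be the supremum of $\E[u(a,p)]$ over safe bids $a$. We must show that
\begin{equation}\label{eq:goal}
v(T)\le2U+\tfrac54\E[p(T)].
\end{equation}
Replacing $p$ by the zero vector with probability $\epsilon$ raises $U$ by at most $\epsilon v([m])$, and does not raise $\E[p(T)]$. Since $\epsilon$ can be arbitrarily small, we may assume that every $p_j$ has an atom at $0$. Let $e_j,\beta_j,J_j$ be the functions defined above for $p_j$.

\paragraph{Constructing safe bids.}
Fix samples $z_j>0$ for $j\in T$. For nonempty $D\subseteq T$, let $t(D)\in[0,1)$ be the unique time at which $\sum_{j\in D}\beta_j(t,z_j)=v(D)$. Starting from $T$, repeat the following step until no item remains. Among the nonempty sets of remaining items, choose a set $D$ with the smallest $t(D)$, breaking ties in a fixed order. Remove it, and set $\tau_j=t(D)$ for all $j\in D$.

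Let $L(t,z)=\{j\in T:\tau_j\le t\}$ be the set discarded by time $t$. Define the bid $a(t,z)$ to equal $\beta_j(t,z_j)$ for $j\in T\setminus L(t,z)$, and $0$ elsewhere.

This bid is safe. Let $D\subseteq T\setminus L(t,z)$ be nonempty, and consider the first step that removes an item of $D$. The time of that step exceeds $t$, and $D$ was a candidate in it. So $t(D)>t$, and the bids on $D$ total less than $v(D)$. All other sets are handled by monotonicity.

The set $L(t,z)$ is a union of removed sets. By subadditivity, $v(L(t,z))\le\sum_{j:\,\tau_j\le t}\beta_j(\tau_j,z_j)$. For $t$ uniform in $(0,1)$, Lemma~\ref{lem:path} now gives
\begin{align}
\E_t\Big[v(L(t,z))+\sum_{j\in T}e_j(a_j(t,z))\Big]
&\le\sum_{j\in T}\Big[(1-\tau_j)\beta_j(\tau_j,z_j)+\int_0^{\tau_j}e_j(\beta_j(t,z_j))\,dt\Big]\nonumber\\
&\le\frac12\sum_{j\in T}\big(z_j+J_j(z_j)\big).\label{eq:cost}
\end{align}

\paragraph{Covering $T$.}
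Draw $p$, a copy $p'$, and a uniform time $t$, all independently. For $\delta>0$, let $z_j=p_j+\delta$ and $z'_j=p'_j+\delta$. Put $a=a(t,z)$ and $a'=a(1-t,z')$, and let
\[ X=\{j:a_j>p'_j\},\qquad X'=\{j:a'_j>p_j\}.\]
By \eqref{eq:cover}, $T\subseteq X\cup X'\cup L(t,z)\cup L(1-t,z')$. Subadditivity and symmetry give
\[ v(T)\le2\,\E[v(X)]+2\,\E[v(L(t,z))].\]
The bid $a$ is safe and independent of $p'$, so $\E[v(X)]\le U+\E\big[\sum_{j\in T}e_j(a_j)\big]$. Together with \eqref{eq:cost}, this yields
\[ v(T)\le2U+\sum_{j\in T}\E\big[p_j+\delta+J_j(p_j+\delta)\big].\]
Each $J_j$ is bounded and continuous, so we may let $\delta\to0$. Lemma~\ref{lem:quarter} then gives \eqref{eq:goal}.\qed

\subsection{Upper Bounds for Restricted Equilibria}

We next turn Example~\ref{ex:intro} into an equilibrium.

\begin{proposition}\label{prop:simple}
With two bidders and full information, there are restricted mixed Nash equilibria that use only safe bids, satisfy sNUB, and have ratio arbitrarily close to $3/5$ for subadditive valuations, and to $1/2$ for monotone valuations.
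\end{proposition}

\begin{proof}
Fix $0<2\eta\le c\le\frac13$ and blocks of size $N\ge4/\eta^2$. For a nonempty set containing fractions $x$ of the own block and $y$ of the other block, let
\[ v=\begin{cases}2-c,&x=1,\\ \min\{2-c,\ c+x+(1-c+2\eta)y\},&x<1.\end{cases}\]
This valuation is monotone. For $c=\frac13$ it is subadditive. Indeed, the second expression is subadditive, and two nonempty sets that cover the own block have total value at least $\min\{2-c,\,2c+1\}=2-c$.

Each bidder bids $(1-c-2\eta)/N$ on each own item and $(1+\eta)/N$ on each other item. She adds $\eta$ to her bid on one uniformly random item of the other block. The bid is safe, because it totals $2-c$ and $(1+\eta)y+\eta\le c+(1-c+2\eta)y$. She wins the other block, with value $1+2\eta$ and utility $c+4\eta$. The condition sNUB holds with equality.

Under any deviation, the realized utility is at most $c+4\eta-\eta x+\one[x=1]$. So a profitable deviation must sometimes win the whole own block. It then always wins all but at most one own item, and $x\ge\frac12$. A safe bid is at least $\eta$ on at most $2/\eta$ items, so $\Pr[x=1]\le2/(\eta N)\le\eta/2$. Hence no safe deviation is profitable.

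The ratio is $(1+2\eta)/(2-c)$. Take $c=\frac13$ and $\eta\to0$, or let $c\to0$.
\end{proof}

If \eqref{eq:goal} held with $1$ in place of $\frac54$, Theorem~\ref{thm:comb} would give a matching bound of $3/5$. The following theorem, proved in Appendix~\ref{app}, rules this out.

\begin{theorem}\label{thm:strict}
With two subadditive bidders and full information, there is a restricted mixed Nash equilibrium that uses only safe bids, satisfies sNUB, and has $SW<\frac35OPT$.
\end{theorem}

\appendix
\section{Missing Proof from Section~\ref{sec:sa}}\label{app}

We first build a set of items that two outcomes of safe bids cannot cover at its average price. We then embed it in an equilibrium.

\subsection{A Set That Is Expensive to Cover}

Let $L=8000$, $\epsilon=10^{-7}$, $V=0.4949$ and $\Omega=[L]\times[100]$. Call $(\ell,d)\in\Omega$ \emph{special} if $d=1$. Its \emph{level} $\pi(\ell,d)$ is $1/8$ if it is special, and $\ell/L$ otherwise. The mean level is $P<0.4964$.

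The items are the points $\xi\in H=\Omega^N$, with uniform probability measure $\nu$. Let $E_k=\{\xi:\xi_k\text{ is not special}\}$. A function $h:H\to\{0,\frac1L,\dots,1\}$ is \emph{admissible} if $\int_{E_k}h\,d\nu\le V$ for all $k$.

For $i\ne k$, call the pair $(i,k)$ \emph{bad} for $h$ if the joint law of $\xi_i$ and $(h(\xi),\xi_k)$ is at total variation distance more than $\epsilon$ from the product of these two marginals. Call $i$ \emph{typical} for $h$ if no pair $(i,k)$ is bad.

\begin{lemma}\label{lem:typ}
For $N$ large enough, every $h$ has at least $(1-\epsilon)N$ typical indices.
\end{lemma}

\begin{proof}
Let $I$ denote mutual information. By Pinsker's inequality, a bad pair satisfies
\[ I(\xi_i,\xi_k;h)\ge I(\xi_i;h\mid\xi_k)=I(\xi_i;h,\xi_k)\ge2\epsilon^2 .\]
The coordinates are independent, and $h$ has entropy at most $\ln(L+1)$. So the sum of $I(\xi_i,\xi_k;h)$ over disjoint pairs is at most $\ln(L+1)$. The same holds for $\sum_{i\ne k}I(\xi_i;h\mid\xi_k)$, for each $k$.

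Put $K=\ln(L+1)/(2\epsilon^2)$. A maximal family of disjoint bad pairs covers at most $2K$ indices, and every bad pair contains one of them. Each index is the second entry of at most $K$ bad pairs. Hence at most $2K+2K^2$ indices are not typical.
\end{proof}

Fix such an $N\ge2$. An \emph{$i$-outcome} is a set $X=\{\xi:\pi(\xi_i)\le h(\xi)\}$, where $h$ is admissible and $i$ is typical for $h$. Its \emph{price} is $\int_X\pi(\xi_i)\,d\nu$.

\begin{lemma}\label{lem:gadget}
Suppose that an $i$-outcome $X$, an $i'$-outcome $X'$ and $r$ of the sets $E_k$ cover $H$. Then $rV$ plus the prices of $X$ and $X'$ is at least $0.497$.
\end{lemma}

\begin{proof}
The case $r\ge2$ is immediate. We show next that $r=0$ is impossible. If $i\ne i'$, typicality gives
\[ \nu(X\cap E_i\cap E_{i'})\le0.99\int_{E_{i'}}h\,d\nu+\epsilon\le0.99V+\epsilon<\tfrac12\nu(E_i\cap E_{i'}).\]
If $i=i'$, it gives $\nu(X\cap E_i)\le0.99\int h\,d\nu+\epsilon\le V+2\epsilon<\frac12\nu(E_i)$. The same bounds hold for $X'$, so $X\cup X'\ne H$.

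Now let $r=1$. Then $X\cup X'$ contains a set $R=H\setminus E_k$, of measure $0.01$. We claim that the price of $X$ is at least $\frac12\nu(X\cap R)-0.001275$.

If $i\ne k$, the claim follows from
\[ \int_R\big(\tfrac12-\pi(\xi_i)\big)^+d\nu\le0.01\left(0.99\cdot\tfrac18+0.01\cdot\tfrac38\right)=0.001275 .\]
If $i=k$, let $\phi=\nu(h\ge\frac18)$. By typicality, $\nu(X\cap R)\le0.01\phi+\epsilon$. Counting only the items with $\pi(\xi_i)\le\frac18\le h(\xi)$, the price is at least $\frac{0.99}{128}\phi-\epsilon\ge0.005\phi-\epsilon$. The claim follows again.

Adding the same bound for $X'$, the total is at least $V+0.005-0.00255>0.497$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}

Let $Q=4.0005$, $B=Q+2$, $F=B+Q=10.001$, $s=10^{-4}$ and $\eta=10^{-5}$. Each block is a copy of the disjoint union $H\cup Z$, where $|Z|\ge F/(s\epsilon)$.

\paragraph{Bids.}
A \emph{state} is a pair $\omega=(i,z)\in[N]\times Z$. The vector $p^\omega$ equals $\pi(\xi_i)/|H|$ on $\xi\in H$. It equals $(B-P-s)/|Z|$ on each item of $Z$, with an extra $s$ on $z$. The vector $q$ equals $0$ on $H$ and $Q/|Z|$ on each item of $Z$. Thus $q<p^\omega$ on every item, and the totals are $Q$ and $B$.

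Each bidder bids $q$ on her own block. On the other block she bids $p^\omega$, for a state drawn privately and uniformly. She always wins the other block and pays $Q$.

\paragraph{Valuations.}
Let $X$ and $Y$ denote subsets of the own and the other block, and put $y=q(Y)/Q$. Call $X$ \emph{regular} for $\omega=(i,z)$ if $z\notin X$ and $X\cap H$ is an $i$-outcome. Define $v(S)$ as the least total cost of covering $S$ by the following pieces:
\begin{itemize}
\item[(a)] a set $E_k$ in the own block, at cost $V$;
\item[(b)] a set $X\cup Y$, at cost $2+p^\omega(X)+q(Y)+\eta y$ for any state $\omega$, provided that $y\ge\frac34$ or $X$ is regular for $\omega$;
\item[(c)] the set of all items, at cost $F$.
\end{itemize}
A function defined in this way is normalized, monotone and subadditive.

The prescribed bids are safe, because their total on each piece is at most its cost. For type (b) this uses that, in every state, $p^\omega-q$ is nonnegative and totals $2$. The other block has value $2+Q+\eta=B+\eta$, so each bidder has utility $2+\eta$.

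\paragraph{The own block has value $F$.}
Consider a cover of the own block without piece (c). Only pieces of type (b) meet $Z$. The items of $Z$ contribute at least $B-P-s>5.5$ to their cost. If the cover has three such pieces, or one with $y\ge\frac34$, it costs more than $10.5$. A single regular piece does not cover $Z$. In the remaining case there are exactly two pieces of type (b), both regular. By Lemma~\ref{lem:gadget}, the cost is then at least
\[ 4+(B-P-s)+0.497\ge F .\]
Hence $OPT=2F$. Also, sNUB holds because $Q\ge F-(B+\eta)$.

\paragraph{No safe deviation is profitable.}
Fix a safe bid $a$. The set $Y$ that it wins does not depend on the opponent's state $\omega=(i,z)$. If $y\ge\frac34$, the set won is a piece of type (b) in every state, and the utility is at most $2+\eta$.

Suppose that $y<\frac34$. For $\xi$ in the own copy of $H$, let $h(\xi)$ be the largest level $\ell/L$ such that $a_\xi$ wins against the price $\ell/(L|H|)$. Set $h(\xi)=0$ if there is none. Then $\int_{E_k}h\,d\nu\le a(E_k)\le v(E_k)\le V$, so $h$ is admissible.

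By Lemma~\ref{lem:typ}, $i$ is typical with probability at least $1-\epsilon$. The bid is at least $s$ on at most $F/s$ items, so it wins $z$ with probability at most $\epsilon$. Thus the set won in the own block is regular with probability at least $1-2\epsilon$. The expected utility is at most $2+\frac34\eta+2\epsilon F<2+\eta$.

The profile is therefore a restricted equilibrium, and
\[ \frac{SW}{OPT}=\frac{B+\eta}{F}=\frac{6.00051}{10.001}<\frac35 .\]
\qed

\end{document}
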